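\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\spt}{\mathrm{spt}_{\omega}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Exact Powers of 5 in the Omega SPT Congruence Family]{The Exact Powers of 5 in the Omega SPT Congruence Family and Its Higher-Order Analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

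\begin{abstract}
Wang and Yang proved a family of congruences modulo $5^{\alpha}$ for the smallest parts function of the mock theta function $\omega(q)$, and Smoot refined it to a statement about polynomials in a single variable. We show that their modulus is not best possible: it can be raised to $5^{\alpha+1}$ precisely when $12$ divides $\alpha$, and never further. This is the case $r=1$ of our main theorem. For all $\alpha$ and $r$, we give a closed formula for the largest power of 5 modulo which the members $\alpha,\alpha+2,\dots,\alpha+2r-2$ of the family satisfy a monic linear relation. The proof uses no modular equation. We vary the weight, evaluate the leading minors of the two relevant $U_5$ matrices up to units, and control their triangular factors. Only four matrix entries are computed directly.
\end{abstract}

\maketitle

\section{Introduction}

In 2015 Andrews, Dixit and Yee \cite{ADY} introduced the function $\spt(n)$, which is attached to the mock theta function $\omega(q)$. It counts the smallest parts in the partitions of $n$ whose odd parts are all less than twice the smallest part. Their congruence $\spt(5n+3)\equiv0\pmod5$ led to a family of congruences modulo all powers of 5, proved by Liuquan Wang and Yifan Yang \cite{WY} and refined by Smoot \cite{Smoot}. In this paper we find the exact modulus for every member of that family, and for linear relations of every length among its members.

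With $q=e^{2\pi i\tau}$ and $E_2(\tau)=1-24\sum_{n\ge1}nq^n/(1-q^n)$, put
\begin{align*}
L_0:=2E_2(2\tau)-E_2(\tau),\qquad \sum_{n\ge0}c(n)q^n:=\frac{L_0}{(q^2;q^2)_\infty}.
\end{align*}
For odd $n$ one has $c(n)=24\,\spt(n)$ \cite[Section 3]{WY}. For $\alpha\ge1$, let $\lambda_\alpha$ be the least positive inverse of 12 modulo $5^\alpha$. It is odd.

\begin{theorem}[Wang--Yang]\label{thmWY}
For all $\alpha\ge1$ and $n\ge0$, both $c(5^\alpha n+\lambda_\alpha)$ and $\spt(2\cdot5^\alpha n+\lambda_\alpha)$ are divisible by $5^\alpha$.
\end{theorem}

Let $\Phi_\alpha$ be $(q^{10};q^{10})_\infty$ for odd $\alpha$ and $(q^2;q^2)_\infty$ for even $\alpha$, and define
\begin{gather*}
L_\alpha:=\Phi_\alpha\sum_{n\ge0}c(5^\alpha n+\lambda_\alpha)q^{n+1},\qquad
y:=\frac{\eta(2\tau)\eta(10\tau)^3}{\eta(\tau)^3\eta(5\tau)},\\
F:=\frac{25L_0(5\tau)-L_0(\tau)}{24},\qquad \psi(\alpha):=\left\lfloor\frac{5^{\alpha+1}}{12}\right\rfloor+1.
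\end{gather*}

\begin{theorem}[Smoot]\label{thmS}
For all $\alpha\ge1$, we have $\dfrac{(1+5y)^{\psi(\alpha)}}{5^\alpha F}\,L_\alpha\in\Z[y]$.
\end{theorem}

The exponent $\alpha$ turns out to be exact in the first eleven cases, but not in the twelfth.

\begin{theorem}\label{thm12}
The largest power of $5$ that can replace $5^\alpha$ as the divisor in Theorem \ref{thmS}, or in either assertion of Theorem \ref{thmWY}, is $5^{\alpha+1}$ if $12\mid\alpha$, and is $5^\alpha$ otherwise.
\end{theorem}

To see where the number 12 comes from, define for $n\in\Z$
\begin{align}
e_n:=F\cdot\frac{y^n(1+4y)^{\cl{n/2}}}{(1+5y)^n}\in q^n+q^{n+1}\Z[[q]].\label{endef}
\end{align}
Smoot's formula for $L_1$ becomes $L_1=120e_1+125e_2+3125e_3$. We will find that for odd $\alpha$ the reduction of $L_\alpha/5^\alpha$ modulo 5 lies in the plane spanned by $e_1$ and $e_2$. The step from $\alpha$ to $\alpha+2$ acts on this plane by $\sm1113$, which permutes its six lines cyclically. On exactly one of these lines, the step from $\alpha$ to $\alpha+1$ gains an extra factor of 5.

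Theorem \ref{thm12} describes only the leading 5-adic term of $L_\alpha$. To see further one cancels that term by a linear combination, as in the congruences of Atkin and O'Brien \cite{AO} for $p(n)$ and of Garvan \cite{Garvan} for $\mathrm{spt}(n)$. The full problem is to find the best modulus for a combination of any given length.

Let $v$ be the 5-adic valuation. For a series, $v$ denotes the least valuation of a coefficient. For $r\ge1$, put $m=\fl{(r-1)/2}$ and
\begin{gather*}
a_r:=m+1+v\left(\frac{\fl{(3r-1)/2}!\,\fl{(3r-3)/2}!}{m!^2}\right),\qquad
\theta_r:=v\left(\frac{(6m+1)!!}{(2m-1)!!}\right),\\
b_r:=m+1+2\theta_r,\qquad \sigma_r:=a_r+b_r,
\end{gather*}
with $(-1)!!=1$. Call the pair $(\alpha,r)$ \emph{exceptional} if
\begin{align*}
m\equiv0,4\pmod5\ \text{ and }\ 12\mid\alpha,\qquad\text{or}\qquad m\equiv2\pmod5\ \text{ and }\ 6\mid\alpha.
\end{align*}
Set $\epsilon(\alpha,r)=1$ if $r$ is odd and the pair is exceptional, or if $r$ and $\alpha$ are even and the pair is not exceptional. Set $\epsilon(\alpha,r)=0$ in all other cases. Our principal result is the following.

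\begin{theorem}\label{main}
Let $\alpha,r\ge1$, and let
\begin{align*}
\beta=\beta(\alpha,r):=\left\lfloor\frac\alpha2\right\rfloor a_r+\left\lceil\frac\alpha2\right\rceil b_r+\sum_{k=1}^{r-1}\sigma_k+\left\lfloor\frac{r-1}2\right\rfloor-\theta_r+\epsilon(\alpha,r).
\end{align*}
There are integers $\gamma_0,\dots,\gamma_{r-1}$, depending on $\alpha$ and $r$, with $\gamma_{r-1}=1$, such that
\begin{gather}
\frac{(1+5y)^{\psi(\alpha+2r-2)}}{5^{\beta}F}\sum_{j=0}^{r-1}\gamma_jL_{\alpha+2j}\in\Z[y],\label{main1}\\
\sum_{j=0}^{r-1}\gamma_j\,\spt\left(2\cdot5^{\alpha+2j}n+\lambda_{\alpha+2j}\right)\equiv0\pmod{5^\beta}\qquad\text{for all }n\ge0.\label{main2}
\end{gather}
Neither statement holds with $\beta+1$ in place of $\beta$, for any $\gamma_j\in\Q_5$ with $\gamma_{r-1}=1$.
\end{theorem}

The case $r=1$ is Theorem \ref{thm12}. Two terms gain little, since $\beta(\alpha,2)$ is $\alpha+2$ or $\alpha+3$. Three terms triple the exponent: $\beta(\alpha,3)$ is $3\alpha+5$ for odd $\alpha$ and $3\alpha+4$ for even $\alpha$.

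The closest result that we know is due to Wei Wang \cite{WW1}. He proves, for weakly holomorphic forms with eta-quotient multipliers, that exponents such as $v(L_\alpha)$ are linear in $\alpha$ up to an eventually periodic term. He also announces a similar periodicity for optimal recurrences. These general statements do not give the values of the exponents. Elsewhere he proves two-term congruences for $\spt$ modulo $\ell^{\cl{\alpha/2}}$ for all primes $\ell\ge5$ \cite{WW2}, and shows that 5 is the only prime with a congruence $\spt(\ell n+b)\equiv0\pmod\ell$ \cite{WW3}.

Our method draws on the study of slopes of $U_p$, whose connection with partition congruences is explained by Calegari \cite{Cal}. Triangular factorizations of $U_p$ were used by Buzzard and Calegari \cite{BC} and by Loeffler \cite{Loe}. The idea that classical weights force zeros of the leading minors of $U_p$, in a symmetric pattern, comes from the ghost conjecture of Bergdall and Pollack \cite{BP}, and from the work of Truong \cite{Tru} and of Liu, Truong, Xiao and Zhao \cite{LTXZ1,LTXZ2}. The last of these papers also estimates general minors by interpolation at those zeros. We borrow these ideas, but we prove directly everything that we need.

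Two difficulties are particular to our problem. The slopes come in pairs which are often equal, so we must know certain $2\times2$ blocks modulo 5, and not only their valuations. We must also know the exact position of $L_0$ relative to every one of these blocks.

The paper is organized as follows. Section 2 collects the functions that we use. In Section 3 we deform the two $U_5$ operators, factor their matrices, and prove our Main Lemma. Section 4 contains the proof of Theorem \ref{main}. The input from modular forms, including the four initial relations, is proved in Section 5. In Section 6 we identify the $\sigma_r$ as slopes, and discuss coefficients $\gamma_j$ that do not depend on $\alpha$. The Appendix gives a short table.

\section{Key Functions}

We write $[\,\cdot\,]$ for the indicator of a condition, and $a\sim b$ to mean $a/b\in1+5\Z_5$. We abbreviate $\eta(d\tau)$ to $\eta_d$.

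\subsection{Generating Functions}

Let $U_5\left(\sum a(n)q^n\right)=\sum a(5n)q^n$, so that $U_5(f(q^5)g(q))=f(q)U_5(g(q))$. With $Z:=\eta_{50}/\eta_2$, define
\begin{align*}
\U_\delta(f):=U_5(Z^\delta f),\qquad\delta\in\{0,1\}.
\end{align*}
By \cite[Section 2]{Smoot}, we have $L_{\alpha+1}=\U_1(L_\alpha)$ for even $\alpha\ge0$, and $L_{\alpha+1}=\U_0(L_\alpha)$ for odd $\alpha$.

\subsection{The Basis}

The function $y=q+3q^2+\cdots$ is a Hauptmodul for $\Gamma_0(10)$, and by \cite[Sections 2 and 6]{Smoot},
\begin{align*}
1+4y=\frac{\eta_2^2\eta_5^4}{\eta_1^4\eta_{10}^2},\qquad 1+5y=\frac{\eta_2^5\eta_5}{\eta_1^5\eta_{10}}.
\end{align*}
We also need
\begin{align*}
H:=\frac{\eta_2^5}{\eta_{10}},\qquad K:=\frac{\eta_{10}^5}{\eta_2},\qquad T:=\frac KH=\frac{y^2(1+4y)}{(1+5y)^2}.
\end{align*}
Here $H(\tau/2)$ and $K(\tau/2)$ have weight 2 on $\Gamma_0(5)$, with character $\chi=\left(\frac\cdot5\right)$. Note that $H\equiv1\pmod5$ and $e_{n+2}=Te_n$.

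The logarithmic derivatives of the eta quotients $y/(1+4y)$ and $1+5y$ give
\begin{align}
e_0=F=\frac{q\,dy/dq}{y(1+4y)},\qquad e_1=\frac{q\,dy/dq}{1+5y}=\frac{L_0(\tau)-L_0(5\tau)}{24},\qquad L_0=e_0+25e_1.\label{e01}
\end{align}
From these formulas we read off the orders at the cusps of $\mathrm X_0(10)$:
\begin{align}
\begin{array}{c|cccccc}
&y&1+4y&1+5y&H&K&e_n\\\hline
\infty&1&0&0&0&2&n\\
1/5&0&1&0&0&1&\cl{n/2}\\
1/2&0&0&1&2&0&1-n\\
0&-1&-1&-1&1&0&1-\cl{n/2}
\end{array}\label{orders}
\end{align}

By \eqref{endef}, a series $\sum c_ne_n$ has valuation $\min v(c_n)$. The next lemma lets us pass from $c$ to $\spt$.

\begin{lemma}\label{odd}
Let $f=\sum_{n\ge1}c_ne_n$, with $c_n\to0$ in $\Q_5$. Then the part of $f$ supported on odd powers of $q$ has valuation $v(f)$.
\end{lemma}

\begin{proof}
We may assume that $v(f)=0$. By \eqref{orders}, the function $(1+5y)^2F^2/H^2$ is a quadratic polynomial in $y$. Its first three coefficients show that it is $1+8y+20y^2$. Hence $F^2\equiv1+3y\pmod5$. So $f^2$ reduces to a polynomial in $y$ of degree $2\cl{3n/2}+1$, where $n$ is the last index with $v(c_n)=0$. This degree is not divisible by 3.

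The elements of $\F_5(y)\subset\F_5((q))$ that are even in $q$ form a field, which contains $T\equiv y^2(1+4y)$ but not $y$. As $[\F_5(y):\F_5(T)]=3$, this field is $\F_5(T)$. Its nonzero elements have degree divisible by 3. Therefore $f$ is not even modulo 5.
\end{proof}

\section{Algebra Structure}

\subsection{A Family of Matrices}

Fix $\delta\in\{0,1\}$, and let $z$ be an indeterminate. Define a matrix $M=M(z)=(M_{kj})_{k,j\ge1}$ over $\Q[z]$ by
\begin{align*}
Me_j:=H^{-z}\,\U_\delta(H^ze_j)=\sum_{k\ge1}M_{kj}\,e_k.
\end{align*}
Each row has finitely many nonzero entries, and $M(0)$ is the matrix of $\U_\delta$. When $\delta=1$, the same formula defines an additional column $Me_0$.

\begin{lemma}\label{integral}
Every $n\times n$ minor formed from the rows $1,\dots,n$ and any columns $j\ge1-\delta$ lies in $\Z_5[5z]$.
\end{lemma}

\begin{proof}
Write $H=\exp(5\sum_{i\ge1}t_iq^i)$ with $t_i\in\Z_5$. The Artin--Hasse series $\mathrm{AH}(u)=\exp(\sum_{k\ge0}u^{5^k}/5^k)$ has coefficients in $\Z_5$. Thus
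\begin{align*}
\prod_{i\ge1}\mathrm{AH}(5zt_iq^i)=H^z\,\Psi(q^5)
\end{align*}
has coefficients in $\Z_5[5z]$, where $\Psi\in1+q\Q_5[z][[q]]$. Hence so does $\U_\delta(H^z\Psi(q^5)e_j)=\sum_kM_{kj}\Psi H^ze_k$. Since $\Psi H^ze_k=q^k+\cdots$, the first $n$ rows differ from a matrix over $\Z_5[5z]$ by a unipotent factor on the left.
\end{proof}

Call a positive integer $s$ \emph{singular} if $s\equiv\delta\pmod2$. For any integer $s\ge1$, put
\begin{align*}
d_s:=\left\lfloor\frac{s+\delta}3\right\rfloor<s,\qquad w_j:=5^{(5s-\delta)/2+1-\cl{3j/2}},\qquad\W e_j:=w_je_{2s+1-j}.
\end{align*}
Then $w_jw_{2s+1-j}=5^{2s-\delta}$. The next two lemmas are proved in Section 5.

\begin{lemma}\label{classical}
Let $s\ge1$ be an integer.
\begin{enumerate}
\item $M(s)$ preserves the span of $e_1,\dots,e_{2s}$. On this span it is invertible, and
\begin{align*}
M(s)^{-1}=5^{-(2s+1-\delta)}\,\W\bigl(M(s)-4[s\text{ singular}]\,\W\bigr)\W^{-1}.
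\end{align*}
\item If $s$ is singular, then the vectors $(M(s)+\W)e_j$, for $1-\delta\le j\le2s$, span a space of dimension at most $d_s$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{initial}
If $\delta=0$, then $M_{11}=(1-5z)(10-5z)/2$ and $M_{21}=M_{11}\cdot5z(5z-11)/12$. If $\delta=1$, then $M_{11}=5-5z$ and $M_{10}=5z-5$.
\end{lemma}

\subsection{The Pivots}

A matrix whose leading principal minors $\Delta_n$ are nonzero factors uniquely as $QDP^{-1}$. Here $Q$ is lower unipotent, $P$ is upper unipotent, and $D$ is diagonal. The entries of $D$ are the \emph{pivots} $h_n=\Delta_n/\Delta_{n-1}$, where $\Delta_0=1$. We write $P_n,Q_n$ for the $n$th columns of $P,Q$. Both $h_n$ and $P_n$ depend only on the upper left $n\times n$ corner. The value of a product of rational functions at a point is always taken after cancellation.

\begin{lemma}\label{local}
Let $A$ be an $N\times N$ matrix over $\Q[z]$, and let $\W$ be any antidiagonal matrix, with entry $w_j\ne0$ in column $j$. Suppose that $A(s)+\W$ has rank at most $d\le N/2$. Suppose also that for $l\le N/2$ the pivot $h_l$ of $A$ has order $[l>d]$ at $z=s$.

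Then $P_l$ is regular at $s$ for $l\le N/2$. If $d<l\le N/2$ and $m=N+1-l$, then
\begin{align*}
h_lh_m=-w_lw_m,\qquad h_lP_m=w_mP_l\qquad\text{at }z=s.
\end{align*}
If $N=2i-1$ is odd, then also $h_i(s)=-w_i$.
\end{lemma}

\begin{proof}
We may add multiples of rows to later rows, and of columns to later columns, with multipliers regular at $s$. This does not affect the conclusions.

Restrict to the corner of size $N-d$, in which the first $d$ rows and columns of $\W$ vanish. As $\Delta_d(s)\ne0$, we can clear the first $d$ rows and columns of $A$. By the rank hypothesis, what remains is equal to $-\W$ at $s$. So we may assume that $d=0$.

The corner of size $\fl{N/2}$ is now $z-s$ times a regular matrix whose leading minors are nonzero at $s$. We can therefore reduce this corner to $\mathrm{diag}(h_l)$. Afterwards $P_l$ is the $l$th unit vector for $l\le N/2$. Moreover $A(s)$ still vanishes above the antidiagonal, and its antidiagonal is unchanged. The Schur complement of the corner has entries
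\begin{align*}
A'_{km}=A_{km}-\sum_{l\le N/2}A_{kl}A_{lm}/h_l\qquad(k,m>N/2).
\end{align*}
If $N=2i-1$, then $A_{il}(s)=A_{li}(s)=0$ for $l<i$. So row $i$ and column $i$ of $A'$ are regular, and $A'_{ii}(s)=-w_i$. Clearing them changes the other entries only by regular functions.

For the remaining indices, $(z-s)A'_{km}$ takes the value
\begin{align*}
-\sum_{l\le N/2}A_{kl}(s)\,h_l'(s)^{-1}A_{lm}(s)
\end{align*}
at $s$. If we list the $l$ in decreasing order, this is a product of a lower triangular, a diagonal and an upper triangular matrix. Its pivots are $-w_lw_m/h_l'(s)$, with $m=N+1-l$, which gives the first formula.

It also follows that the entries $P_{jm}$ with $j>N/2$ are regular, and that they diagonalize the upper triangular factor:
\begin{align*}
\sum_{j>N/2}A_{kj}(s)P_{jm}(s)=-w_m[k=l]\qquad(k\le N/2).
\end{align*}
Since $P_{km}=-h_k^{-1}\sum_{j>N/2}A_{kj}P_{jm}$ for $k\le N/2$, the second formula follows.
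\end{proof}

From now on $\Delta_n,h_n,P,Q$ refer to $M$. Let $R$ be the ring of power series in $5z$ over $\Z_5$. Congruences in $R$ are taken modulo the maximal ideal $(5,5z)$. For $f\in R$ and $z_1,z_2\in\Z_5$ we have
\begin{align}
f(z_1)-f(z_2)\in5(z_1-z_2)\Z_5.\label{lip}
\end{align}
In particular, the residue of $f$ can be read off at any one integer. Define
\begin{gather*}
\Pi_t(z):=\prod_{\substack{0<j\le t\\ j\equiv\delta\ (2)}}(j-z),\qquad\nu(n)=\nu_\delta(n):=\left\lfloor\frac{n-1+\delta}2\right\rfloor,\\
\hat h_n:=5^{\cl{3n/2}-1-2\nu(n)}\,\frac{\Pi_{3n-1-\delta}(z)\,\Pi_{3n-3+\delta}(5z)}{\Pi_{n-1}(z)^2}.
\end{gather*}
Note that $\Pi_{n-1}$ has $\nu(n)$ factors, and $\Pi_{3n-1-\delta}$ has $\cl{3n/2}-1$ factors.

To evaluate such products at an integer $s\ge1$, we consider the integers $j\equiv s+\delta\pmod2$. Let $J_s$ be the product of those with $0<|j|<s$, and let $G_s$ be the product of those with $s\le j<5s$. If a vanishing factor is omitted, then
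\begin{align}
\Pi_{s-1}(s)^2=\Pi_s(s)^2=|J_s|,\qquad \Pi_t(s)\,|\Pi_{t'}(5s)|=J_sG_s\quad(t+t'=6s-1,\ t\ge s,\ t'\ge0).\label{pair}
\end{align}
Indeed, the two products in the last formula run over $(-s,t-s]$ and $(t-s,5s)$.

Among the $j$ in $(0,5s)$, the multiples of 5 are five times the $j$ in $(0,s)$, of which there are $\nu(s)$. Each open interval $(5i,5i+5)$ contributes $1\cdot3$ or $2\cdot4$ modulo 5. Hence
\begin{align}
G_s\sim5^{\nu(s)}3^s.\label{Gs}
\end{align}

\begin{theorem}\label{pivots}
For all $n\ge1$ we have $h_n=u_n\hat h_n$, where $u_n\in R^\times$ and $u_n\equiv(-1)^{\fl{n/2}}2^{\delta-1}$.
\end{theorem}

\begin{proof}
Up to a unit of $R$, the function $\hat h_n$ is a product of powers of the factors $5s-5z$, for singular $s$. The exponents are $[n>d_s]-2[n>s]+[n>2s-d_s]$. So in $\hat\Delta_n:=\hat h_1\cdots\hat h_n$ the exponent of $5s-5z$ is
\begin{align}
\max\bigl(0,\ \min(n,2s-n)-d_s\bigr).\label{mult}
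\end{align}
By Lemma \ref{classical}(2), the first $\min(n,2s-n)$ columns of the $n\times n$ corner of $M(s)$ have rank at most $d_s$. So $\Delta_n$ vanishes at $s$ to order at least \eqref{mult}. With Lemma \ref{integral}, this gives $\Delta_n/\hat\Delta_n\in R$.

The case $n=1$ of the theorem follows from Lemma \ref{initial}. Suppose that the theorem holds for $n\le s$. We evaluate $h_sh_{s+1}=\Delta_{s+1}/\Delta_{s-1}$ at $z=s$.

If $s$ is singular, Lemma \ref{local} with $N=2s$ gives the value $-5^{2s-\delta}$. Otherwise $\Delta_n(s)\ne0$ for $n\le s$. Jacobi's formula for the minors of an inverse, with Lemma \ref{classical}(1), then gives
\begin{align*}
\Delta_{2s-n}(s)/\Delta_{2s}(s)=5^{-n(2s+1-\delta)}\Delta_n(s).
\end{align*}
The cases $n=s$ and $n=s-1$ yield the value $5^{2s+1-\delta}$.

On the other hand, by \eqref{pair} and \eqref{Gs}, the value of $\hat h_s\hat h_{s+1}$ at $s$ is
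\begin{align*}
(-1)^s5^{3s-2\nu(s)-2\nu(s+1)}G_s^2\sim5^{3s-2\nu(s+1)}.
\end{align*}
The last exponent is $2s-\delta$ for singular $s$, and is $2s+1-\delta$ otherwise. Since $u_{s+1}=(\Delta_{s+1}/\hat\Delta_{s+1})/(u_1\cdots u_s)$ lies in $R$, we conclude that $u_su_{s+1}\equiv(-1)^{s+\delta+1}$. This completes the induction.
\end{proof}

The same method locates our starting function.

\begin{theorem}\label{start}
Let $\delta=1$. Then $Me_0=\sum_{n\ge1}\zeta_nh_nQ_n$, where
\begin{align*}
\zeta_n=u_n^-\hat\zeta_n,\qquad\hat\zeta_n:=5^{\nu(n)}\frac{\Pi_{n-1}(z)}{\Pi_{3n-2}(5z)},\qquad u_n^-\in R^\times.
\end{align*}
Moreover $\zeta_1=-1$, and $u_{n+1}^-\equiv2u_n^-$ for odd $n$.
\end{theorem}

\begin{proof}
Let $M^-$ be the matrix with columns $Me_0,Me_1,\dots$, and let $\Delta_n^-$ be its leading minors. Cramer's rule gives $\zeta_n=(-1)^{n-1}\Delta_n^-/\Delta_n$. We set $\zeta_0=-1$ and $\hat\zeta_0=1$.

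The exponent of $5s-5z$ in $\hat\zeta_n\hat\Delta_n$ is $\max(0,\min(n,2s+1-n)-d_s)$. As before, Lemmas \ref{integral} and \ref{classical}(2) show that $u_n^-\in R$. Lemma \ref{initial} gives $\zeta_1=-1$, so $u_1^-$ is a unit.

Let $s$ be odd, and suppose that $u_n^-$ is a unit for $n\le s$. The pivots of $M^-$ are $h_n^-=-h_n\zeta_n/\zeta_{n-1}$. Apply Lemma \ref{local} to the corner of $M^-$ of size $2s+1$, with antidiagonal entries $w_0,\dots,w_{2s}$. At $z=s$ we obtain
\begin{align}
h_{s+1}^-=-w_s=-5^s,\qquad h_s^-h_{s+2}^-=-w_{s-1}w_{s+1}=-5^{2s+1}.\label{hminus}
\end{align}
We compare these values with those of
\begin{align*}
\hat h_n^-:=\frac{\hat h_n\hat\zeta_n}{\hat\zeta_{n-1}}=5^{\cl{n/2}}\,\frac{\Pi_{3n-2}(z)\,\Pi_{3n-5}(5z)}{\Pi_{n-1}(z)\,\Pi_{n-2}(z)}.
\end{align*}
By \eqref{pair} and \eqref{Gs}, at $z=s$ we have
\begin{align*}
\hat h_{s+1}^-=-5^{(s+1)/2}G_s\sim-5^s3^s,\qquad\hat h_s^-\hat h_{s+2}^-=\pm5^{s+2}G_s^2\sim\pm5^{2s+1}.
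\end{align*}
(For $s=1$ the second product has a harmless extra factor of 6.) The first comparison gives $-u_{s+1}u_{s+1}^-/u_s^-\equiv3^{-s}$, which means that $u_{s+1}^-\equiv2u_s^-$. The second shows that $u_{s+2}^-$ is a unit.
\end{proof}

\subsection{Main Lemma}

We rescale the triangular factors as follows:
\begin{align*}
\tilde P_{jm}:=5^{\nu(m)-\nu(j)}P_{jm},\qquad\tilde Q_{mn}:=5^{\nu(m)-\nu(n)-\cl{3m/2}+\cl{3n/2}}\,Q_{mn}.
\end{align*}

\begin{lemma}\label{mainlemma}
At $z=0$, the matrices $\tilde P$ and $\tilde Q$ have entries in $\Z_5$. For odd $n$ we have, modulo $5$,
\begin{align*}
\bigl(\tilde P_{n,n+1}(0),\ \tilde Q_{n+1,n}(0)\bigr)\equiv\begin{cases}(1+n,\ 1-n),&\delta=0,\\ (1,\ 1),&\delta=1.\end{cases}
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: partial fractions.} By Cramer's rule and Lemma \ref{integral}, we have $\Delta_{m-1}P_{jm}\in\Z_5[5z]$. By Theorem \ref{pivots} and Weierstrass division, $P_{jm}$ is the sum of an element of $R$ and of its principal parts at the singular $s$ with $m\le2s-d_s$.

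Lemma \ref{local} describes these principal parts. There is no pole if $m\le s$. If $m>s$, then $P_m$ has a simple pole with residue $w_mP_l(s)/h_l'(s)$, where $l=2s+1-m$. Hence
\begin{align}
\tilde P_m(z)=P_m^\circ(z)+\sum_{\substack{s\text{ singular}\\ s<m\le2s-d_s}}\frac{\kappa_{m,s}}{z-s}\,\tilde P_{2s+1-m}(s),\qquad\kappa_{m,s}:=\frac{5^{\nu(m)-\nu(l)}w_m}{h_l'(s)},\label{pf}
\end{align}
where $P_m^\circ$ has entries $P^\circ_{jm}\in5^{\nu(m)-\nu(j)}R$ for $j\le m$, and zeros below them.

\emph{Step 2: the residues.} Put $k=s-l=m-s-1$. By Lemma \ref{local},
\begin{align*}
\left(\frac{w_m}{h_l'(s)}\right)^2=-\frac{w_m}{w_l}\cdot\left.(z-s)^2\,\frac{h_m}{h_l}\right|_{z=s}.
\end{align*}
Insert Theorem \ref{pivots}. The explicit powers of 5 in $\kappa_{m,s}^2$ cancel. Up to sign, each of the two products in the numerator of $\hat h_m/\hat h_l$ becomes the product of the even integers in $[2s-3k-\delta,\ 2s+3k+2-\delta]$. The denominator becomes the square of the product of the nonzero even integers in $[-k,k]$.

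So, up to a unit, $\fl{k/2}!^2\,\kappa_{m,s}$ is a product of consecutive integers. These include $s$ and at least $\fl{3k/2}$ integers on each side of $s$. Therefore
\begin{align}
\kappa_{m,s}\in s\,\rho_k^2\,\Z_5,\qquad\rho_k:=\fl{3k/2}!\,/\,\fl{k/2}!.\label{kappa}
\end{align}

\emph{Step 3: integrality of $\tilde P(0)$.} Iterating \eqref{pf}, we write $\tilde P_m(0)-P_m^\circ(0)$ as a finite sum of terms
\begin{align*}
\frac{\kappa_{m,s_1}}{-s_1}\cdot\frac{\kappa_{l_1,s_2}}{s_1-s_2}\cdots\frac{\kappa_{l_{p-1},s_p}}{s_{p-1}-s_p}\cdot P^\circ_{l_p}(s_p).
\end{align*}
Let $k_i$ be the value of $k$ in the $i$th factor. Then $l_i=s_i-k_i=s_{i+1}+1+k_{i+1}$, and so $s_i-s_{i+1}=k_i+k_{i+1}+1$. This number is even. Half of it lies in $(k/2,k]$, where $k=\max(k_i,k_{i+1})$, and thus divides $\rho_k$.

By \eqref{kappa}, the $i$th numerator supplies two factors $\rho_{k_i}$, one for each of its neighbors. The first numerator also supplies $s_1$. Every term is therefore integral.

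\emph{Step 4: the entry $\tilde P_{n,n+1}$, for odd $n$.} Only $s=n$ can contribute to this entry in \eqref{pf}.

Let $\delta=1$. Then $\tilde P_{n,n+1}(0)\equiv-\kappa_{n+1,n}/n\pmod5$. At $z=s=n$, Lemma \ref{local} and \eqref{hminus} give
\begin{align*}
h_nP_{n,n+1}=w_{n+1},\qquad h_nh_{n+1}=-w_nw_{n+1},\qquad h_{n+1}\zeta_{n+1}/\zeta_n=w_n.
\end{align*}
So $P_{n,n+1}\zeta_{n+1}/\zeta_n=-1$ at this point. By Theorem \ref{start}, the ratio $\zeta_{n+1}/\zeta_n$ is $5(n-z)/(3n-5z)$ times a unit congruent to 2. Hence $\kappa_{n+1,n}\sim-n$, as required.

Let $\delta=0$. Then $\tilde P_{n,n+1}=P_{n,n+1}\in R$, and we may compute its residue at $s=(n+1)/2$. We claim that
\begin{align}
P_{2s-1,2s}(s)=\tfrac15\,Q_{21}(s).\label{corner}
\end{align}
If $s\ne2$, then $\Delta_{2s-1}(s)\ne0$ by \eqref{mult}, and $P_{2s}(s)$ is proportional to $M(s)^{-1}e_{2s}$. By Lemma \ref{classical}(1), its last two entries are in the ratio $w_2M_{21}(s):w_1M_{11}(s)$. This gives \eqref{corner}.

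If $s=2$, then $M(2)=-\W$ on $e_1,\dots,e_4$, and $P_4-w_4e_1/h_1$ is regular at 2. The second entry of $MP_4$ vanishes identically. At $z=2$ this reads $w_4Q_{21}(2)=w_3P_{34}(2)$, which is again \eqref{corner}.

By Lemma \ref{initial}, the right side of \eqref{corner} is $s(5s-11)/12\equiv2s=n+1\pmod5$.

\emph{Step 5: the matrix $\tilde Q$.} Fix $m>n$. Take $s=(1+\delta)5^i$ with $i$ large, so that $s$ is not singular. Put $m'=2s+1-m$ and $n'=2s+1-n$. Lemma \ref{classical}(1) and the uniqueness of the factorization give $Q(s)=\W P(s)\W^{-1}$ on the corner of size $2s$. Since $\nu(n')-\nu(m')=\nu(m)-\nu(n)$, this says that
\begin{align*}
\tilde Q_{mn}(s)=\tilde P_{m'n'}(s).
\end{align*}
By Step 1, the function $\tilde P_{m'n'}$ is an element of $R$ divided by distinct factors $5s'-5z$, with $n\le2s-s'\le(m+n-1)/2$. The number of these factors and their valuations at $z=0$ stay bounded as $i\to\infty$. So \eqref{lip} gives $\tilde P_{m'n'}(s)-\tilde P_{m'n'}(0)\to0$ in $\Q_5$. As $\tilde Q_{mn}$ is a rational function regular at 0, we obtain
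\begin{align*}
\tilde Q_{mn}(0)=\lim_{i\to\infty}\tilde P_{m'n'}(0)\in\Z_5.
\end{align*}
If $n$ is odd and $m=n+1$, then $m'=2s-n$ is odd and is congruent to $-n$ modulo 5. Step 4 now gives the stated residue.
\end{proof}

\section{Main Theorem}

We now set $z=0$ and display $\delta$ as a subscript. For $\alpha\ge1$, take $\delta\equiv\alpha+1\pmod2$, and let $\mathbf x_\alpha$ be the coordinate vector of $L_\alpha$ with respect to the functions $5^{\nu_\delta(n)}e_n$, $n\ge1$. Since $\nu_0(n)+\nu_1(n)=n-1$, we have
\begin{align*}
\mathbf x_{\alpha+1}=A_\delta\mathbf x_\alpha,\qquad A_\delta=Q_\delta^*D_\delta^*\tilde P_\delta^{-1},
\end{align*}
where $Q_\delta^*$ and the diagonal matrix $D_\delta^*$ have the entries
\begin{align*}
5^{\cl{m/2}-\cl{n/2}}\,\tilde Q_{mn}(0)\qquad\text{and}\qquad u_n(0)\,5^{\cl{n/2}}\,\frac{\Pi_{3n-1-\delta}(0)\,\Pi_{3n-3+\delta}(0)}{\Pi_{n-1}(0)^2}.
\end{align*}
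Let $Y$ be the diagonal matrix with first entry $\zeta_1+25=24$, and with $n$th entry $5^{-\nu_1(n)}\zeta_n(0)$ for $n\ge2$. Put
\begin{align*}
S:=Q_1^*\,(D_1^*Y),\qquad C:=Y^{-1}\tilde P_1^{-1}A_0S,\qquad\mathbf1:=(1,1,1,\dots)^{\mathsf T}.
\end{align*}
By \eqref{e01} and Theorem \ref{start}, we have $\mathbf x_1=S\mathbf1$. As $A_1A_0S=SC$, it follows that
\begin{align}
\mathbf x_{2j+1}=SC^j\mathbf1\qquad(j\ge0).\label{orbit}
\end{align}

The $n$th entries of $D_0^*$, $D_1^*$ and $Y^{-1}$ have valuations $a_n$, $b_n$ and $\theta_n$. Theorems \ref{pivots} and \ref{start} give the ratio of entry $n+1$ to entry $n$:
\begin{align*}
\begin{array}{l|ccc}
&D_0^*&D_1^*&Y^{-1}\\\hline
n\text{ odd, up to }\sim&1-9n^2&1&-1\\
n\text{ even, up to a unit}&5(9n^2-4)&5(9n^2-1)^2&9n^2-1
\end{array}
\end{align*}
Divide the indices into the \emph{blocks} $\{1,2\},\{3,4\},\dots$. Along each of $D_0^*$, $D_1^*$, $D_1^*Y$ and $Y^{-1}$, the valuations are nonnegative and nondecreasing. Along the first three, they increase strictly from each block to the next. By Lemma \ref{mainlemma}, the matrices $Q_\delta^*$ and $\tilde P_\delta^{-1}$ are integral, and modulo 5 they are block upper triangular.

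All of these matrices preserve the sequences that tend to 0, and $D_1^*Y$ sends bounded sequences to such sequences. This justifies the products above and the uses of the Cauchy--Binet formula below.

Fix a block $\{n,n+1\}$. Take this diagonal block in each factor, divide it by its first entry, and reduce it modulo 5. For $A_0$, $A_1$ and $S$, the products of the resulting matrices are
\begin{align*}
B_0&=\begin{pmatrix}1&0\\1-n&1\end{pmatrix}\begin{pmatrix}1&0\\0&1+n^2\end{pmatrix}\begin{pmatrix}1&-1-n\\0&1\end{pmatrix}=\begin{pmatrix}1&-1-n\\1-n&2n^2\end{pmatrix},\\
B_1&=\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&-1\\0&1\end{pmatrix}=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\qquad
\bar S=\begin{pmatrix}1&0\\1&-1\end{pmatrix}.
\end{align*}
Define vectors in $\F_5^2$ by $\xi_1:=\bar S(1,1)^{\mathsf T}=(1,0)^{\mathsf T}$ and $\xi_{\alpha+1}:=B_\delta\xi_\alpha$.

\begin{lemma}\label{period}
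No $\xi_\alpha$ is zero. For even $\alpha$, the first entry of $\xi_\alpha$ vanishes if and only if $(\alpha,n)$ is exceptional.
\end{lemma}

\begin{proof}
We have
\begin{align}
B:=B_1B_0=\begin{pmatrix}n&-1-n-2n^2\\1&-1-n\end{pmatrix},\qquad B^2+B+(1+n^2)=0.\label{Bdef}
\end{align}
For even $\alpha$, the first entry of $\xi_\alpha$ is the second entry of $\xi_{\alpha+1}=B^{\alpha/2}\xi_1$. Every power of $B$ is a linear combination of $1$ and $B$. So this entry vanishes exactly when $B^{\alpha/2}$ is scalar.

If $n\equiv\pm1\pmod5$, then $B^2=-B-2$, $B^3=2-B$ and $B^6=2$. If $n\equiv0$, then $B^3=1$. If $n\equiv\pm2$, then $B^j=\pm B$ for all $j\ge1$. With $n=2m+1$, these are the cases $m\equiv0,4$, then $m\equiv2$, and then $m\equiv1,3$. In each case $B^j\xi_1\ne0$ for all $j$.
\end{proof}

\begin{definition}
An \emph{$r$-vector} is a family $\Omega=(\Omega_I)$ in $\Q_5$, indexed by the sets $I$ of $r$ positive integers. For sequences $\mathbf y_1,\dots,\mathbf y_r$, we write $\mathbf y_1\wedge\cdots\wedge\mathbf y_r$ for the family of their $r\times r$ minors. Matrices act on $r$-vectors by the Cauchy--Binet formula.

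Let $\Omega$ have entries in $\Z_5$. Its \emph{head} is the reduction modulo 5 of $\Omega_{\{1,\dots,r\}}$ if $r$ is even, and of $(\Omega_{\{1,\dots,r\}},\Omega_{\{1,\dots,r-1,r+1\}})^{\mathsf T}$ if $r$ is odd. We call $\Omega$ \emph{pure} if all its other entries are divisible by 5.
\end{definition}

We consider heads only up to nonzero scalars. The properties of our matrices give two rules.

\begin{enumerate}
\item[(i)] Let one of the four diagonal matrices act, and divide by the product of its first $r$ entries. This preserves integrality and purity. For $D_0^*$, $D_1^*$ and $D_1^*Y$, it makes every integral $r$-vector pure.
\item[(ii)] The matrices $Q_\delta^*$ and $\tilde P_\delta^{-1}$ preserve integrality and purity. Indeed, modulo 5 they preserve the span of the first $2m$ unit vectors for every $m$.
\end{enumerate}
In (i), and for pure vectors in (ii), the head is unchanged if $r$ is even. If $r$ is odd, it is multiplied by the normalized block $\{r,r+1\}$.

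\begin{lemma}\label{krylov}
Let $\Omega_r:=\mathbf1\wedge C\mathbf1\wedge\cdots\wedge C^{r-1}\mathbf1$ and $g_r:=\sum_{k<r}(r-k)\sigma_k$. Then $5^{-g_r}\Omega_r$ is integral and has nonzero head. For odd $r$ this head is $(1,1)^{\mathsf T}$.

If $0\le j_1<\cdots<j_r$ and $j_r\ge r$, then $C^{j_1}\mathbf1\wedge\cdots\wedge C^{j_r}\mathbf1$ is divisible by $5^{g_r+2}$.
\end{lemma}

\begin{proof}
The first part is clear for $r=1$. For $r\ge2$ we have $\Omega_r=\mathbf1\wedge C\Omega_{r-1}$. By induction and the two rules, $5^{-g_r}C\Omega_{r-1}$ is integral and pure.

If $r$ is odd, its head is a nonzero scalar, so $5^{-g_r}\Omega_r$ has head $(1,1)^{\mathsf T}$. If $r$ is even, put $n=r-1$. Then its head is
\begin{align*}
\bar S^{-1}B\bar S(1,1)^{\mathsf T}=(n,n-1)^{\mathsf T}.
\end{align*}
This is independent of $(1,1)^{\mathsf T}$, so $5^{-g_r}\Omega_r$ has nonzero head.

For the second part, write the product as $C^{j_1}\bigl(\mathbf1\wedge C^{j_2-j_1}(\mathbf1\wedge\cdots)\bigr)$. Each application of $C$ to a $k$-vector gains a factor $5^{\sigma_1+\cdots+\sigma_k}$. So the valuation is at least $\sum_{k\le r}j_{r+1-k}\,\sigma_k\ge g_r+\sigma_1=g_r+2$.
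\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{orbit}, we obtain $\mathbf x_\alpha\wedge\mathbf x_{\alpha+2}\wedge\cdots\wedge\mathbf x_{\alpha+2r-2}$ from $\Omega_r$ by applying $S$, followed by $\alpha-1$ alternating factors $A_0,A_1,A_0,\dots$. By Lemmas \ref{period} and \ref{krylov}, it is $5^g$ times a pure $r$-vector with nonzero head, where
\begin{align*}
g=g_r+\sum_{k=1}^r\left(\fl{\alpha/2}a_k+\cl{\alpha/2}b_k-\theta_k\right).
\end{align*}
For odd $r$ the head is $\xi_\alpha$, formed with $n=r$.

Let $\mu(r)$ be the least valuation of an $r\times r$ minor of the coordinates of $L_\alpha,L_{\alpha+2},\dots,L_{\alpha+2r-2}$ with respect to the $e_n$, and put $\mu(0)=0$. Passing to these coordinates multiplies the entry with index $I$ by $\prod_{k\in I}5^{\nu_\delta(k)}$. The function $\nu_\delta$ is nondecreasing, and $\nu_\delta(r+1)-\nu_\delta(r)=[\alpha\text{ even}]$ for odd $r$. So Lemma \ref{period} gives
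\begin{align*}
\mu(r)=g+\sum_{k=1}^r\nu_\delta(k)+[r\text{ is odd and }(\alpha,r)\text{ is exceptional}].
\end{align*}
Since $\nu_\delta(r)=\fl{(r-1)/2}+[\alpha\text{ and }r\text{ are even}]$, we conclude that
\begin{align*}
\mu(r)-\mu(r-1)=\beta(\alpha,r).
\end{align*}

Let $L=\sum_j\gamma_jL_{\alpha+2j}$, with $\gamma_j\in\Q_5$ and $\gamma_{r-1}=1$. Replacing $L_{\alpha+2r-2}$ by $L$ changes no $r\times r$ minor. Expanding along this column gives $\mu(r)\ge\mu(r-1)+v(L)$, so $v(L)\le\beta$.

To attain this bound, choose $r-1$ rows on which the minor of the first $r-1$ columns has valuation $\mu(r-1)$. Choose the $\gamma_j$ so that $L$ vanishes in these rows. Up to sign, every other coordinate of $L$ is an $r\times r$ minor divided by the chosen minor. Thus $v(L)\ge\beta$.

By Cramer's rule, each $\gamma_j$ with $j<r-1$ is, up to sign, a minor that omits the column $L_{\alpha+2j}$, divided by the chosen minor. By the second part of Lemma \ref{krylov} and the two rules, the numerator has valuation at least $\mu(r-1)+1$. So the $\gamma_j$ lie in $\Z_5$. We may replace them by integers congruent to them modulo $5^\beta$.

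By Theorem \ref{thmS}, the function $(1+5y)^{\psi(\alpha+2r-2)}L/F$ is a polynomial in $y$, with integer coefficients if the $\gamma_j$ are integers. As $\Z[[y]]=\Z[[q]]$, its coefficients have least valuation $v(L)$. This proves \eqref{main1} and its optimality.

Finally, the odd part of $L$ is
\begin{align*}
24\,\Phi_\alpha\sum_{n\ge0}\sum_{j=0}^{r-1}\gamma_j\,\spt\left(2\cdot5^{\alpha+2j}n+\lambda_{\alpha+2j}\right)q^{2n+1}.
\end{align*}
By Lemma \ref{odd} it has valuation $v(L)$. This proves \eqref{main2} and its optimality.
\end{proof}

\section{Initial Relations}

It remains to prove Lemmas \ref{classical} and \ref{initial}.

\subsection{Preliminaries}

We work with forms $f$ of even weight $k$ on $\Gamma_0(10)$, with character $\chi_0\in\{1,\chi\}$. We use the slash operator
\begin{align*}
f\big|\sm abcd=(ad-bc)^{k/2}(c\tau+d)^{-k}f\left(\frac{a\tau+b}{c\tau+d}\right).
\end{align*}
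The Atkin--Lehner matrix $W=\sm52{10}5$ acts as an involution, because $W^2=5\sm94{20}9$. It exchanges the cusps $\infty$ and $1/2$, and also the cusps $0$ and $1/5$. Hence $y|W=-(1+5y)/(5+20y)$. From \eqref{endef}, \eqref{e01} and \eqref{orders} we obtain
\begin{align}
e_n|W=5^{1-\cl{3n/2}}e_{1-n},\qquad H|W=\pm5^{3/2}K,\qquad K|W=\pm5^{-3/2}H,\label{Wact}
\end{align}
with equal signs. The last two constants are fixed, up to this sign, by $T|W=1/(125T)$.

Put $\gamma=\sm1225$ and $\mathcal Tf:=\sum_{j=0}^4f|\gamma\sm1j01$. Since $W\sm1j05=5\gamma\sm1j01$, we have
\begin{align}
U_5f=5^{k/2-1}\,\mathcal T(f|W).\label{UT}
\end{align}
If $\chi_0=1$, then $1+\mathcal T$ is the trace to $\Gamma_0(2)$. In either case,
\begin{align}
\mathcal T^2=5+4[\chi_0=1]\,\mathcal T.\label{quad}
\end{align}
To see this, note that the lower row of $\gamma\sm1j01\gamma$ is $(2(2j+1),4)$ modulo 5. So $j=2$ contributes $5f$ to $\mathcal T^2f$, and each other $j$ contributes $\chi_0(2j+1)\mathcal Tf$.

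The form $f(\tau/2)$ is modular on $\Gamma_0(5)\cap\Gamma^0(2)$. Call $f$ \emph{traceless} if the trace of this form to $\Gamma_0(5)$ vanishes. This trace is half of a sum over $\Gamma_0(5)/(\Gamma_0(5)\cap\Gamma(2))\cong\mathrm{SL}_2(\F_2)$. It commutes with $U_5$ and $W$, which after the change of variable can be represented by matrices congruent to the identity modulo 2. So $U_5$, $W$ and $\mathcal T$ preserve traceless forms. So does multiplication by $H$ or $K$.

There is no nonzero form of weight 2 and level 1, so $L_0$ is traceless. Hence so is $L_0(5\tau)=\frac15L_0|W$, and so are $e_0$ and $e_1$.

For $s\ge1$, let $\mathcal S_s$ be the space of traceless cusp forms of weight $k=2s+2$ and character $\chi^s$. The trace is surjective, so the dimension formula \cite{CO} gives
\begin{align*}
\dim\mathcal S_s=\dim S_k(\Gamma_0(10),\chi^s)-\dim S_k(\Gamma_0(5),\chi^s)=\frac{(k-1)(18-6)}{12}-\frac{4-2}2=2s.
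\end{align*}
Here the elliptic terms cancel. By \eqref{orders}, the forms $H^se_1,\dots,H^se_{2s}$ are cusp forms, and they are therefore a basis of $\mathcal S_s$. For even $s$ we find in the same way that
\begin{align}
\dim\bigl(\mathcal S_s\cap S_k(\Gamma_0(2))\bigr)=\dim S_k(\Gamma_0(2))-\dim S_k(\mathrm{SL}_2(\Z))=\fl{s/3}.\label{old}
\end{align}

\begin{proof}[Proof of Lemma \ref{classical}]
As $Z=K(\tau)/H(5\tau)$, we have $H^{s+\delta}M(s)e_j=U_5(K^\delta H^se_j)$. By \eqref{Wact} and \eqref{UT},
\begin{align}
H^{s+\delta}M(s)e_j=(\pm1)^{s-\delta}\,\mathcal T\left(H^{s+\delta}\,\W e_j\right),\qquad1-\delta\le j\le2s.\label{MT}
\end{align}
Here $H^{s+\delta}\W e_j\in\mathcal S_{s+\delta}$. If $s$ is singular, then the sign is $+$ and the character is trivial. So $H^{s+\delta}(M(s)+\W)e_j$ lies in $(1+\mathcal T)\mathcal S_{s+\delta}$, and \eqref{old} gives (2).

Now let $1\le j\le2s$. By \eqref{MT}, the vector $M(s)e_j$ lies in the span of $e_1,\dots,e_{2s+2\delta}$. For $\delta=1$ we must exclude the last two indices. The order of $\eta_2$ at each cusp is less than 1, so $f=H^se_j/\eta_2$ vanishes at all cusps. Thus $(\operatorname{Im}\tau)^{s+3/4}|f|$ is bounded, as is $(\operatorname{Im}\tau)^{1/4}|\eta_{10}|$. It follows that
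\begin{align*}
H^sM(s)e_j=\frac{\eta_{10}}5\sum_{i=0}^4f\left(\frac{\tau+24i}5\right)
\end{align*}
is a cusp form. Its order at the cusp $1/2$ shows that $e_{2s+1}$ and $e_{2s+2}$ do not occur.

On the span of $e_1,\dots,e_{2s}$, formulas \eqref{MT} and \eqref{quad} now give
\begin{align*}
\left(M(s)\W^{-1}\right)^2=5+4[s\text{ singular}]\,M(s)\W^{-1}.
\end{align*}
Since $\W^2=5^{2s-\delta}$, this is the formula in (1).
\end{proof}

\subsection{Computing the Initial Cases}

\begin{proof}[Proof of Lemma \ref{initial}]
By \eqref{e01},
\begin{align*}
e_0&=1-q-q^2-4q^3+\cdots,\\
e_1&=q+q^2+4q^3+q^4+5q^5+4q^6+8q^7+q^8+13q^9+5q^{10}+\cdots.
\end{align*}
Put $X=5z$. Moving the functions of $q^{10}$ outside $U_5$, we get
\begin{align*}
M_{1j}\,q+(M_{1j}+M_{2j})\,q^2=U_5\left(q^{2\delta}(q^2;q^2)_\infty^{X-\delta}e_j\right)+O(q^3).
\end{align*}
Write $(q^2;q^2)_\infty^X=\sum_ip_iq^{2i}$. Then $p_0=1$, $p_1=-X$, and
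\begin{align*}
p_2=\frac{X(X-3)}2,\qquad p_3=-\frac{X(X-1)(X-8)}6,\qquad p_4=\frac{X(X-1)(X-3)(X-14)}{24}.
\end{align*}
For $\delta=0$ we find
\begin{align*}
M_{11}&=5+4p_1+p_2=\tfrac12(X-1)(X-10),\\
M_{11}+M_{21}&=5+p_1+4p_2+p_3+p_4=\tfrac1{24}(X-1)(X-10)(X^2-11X+12).
\end{align*}
For $\delta=1$ we find $M_{11}=4-(X-1)$ and $M_{10}=-4+(X-1)$.
\end{proof}

\section{Slopes and Fixed Coefficients}

The coefficients in Theorem \ref{main} depend on $\alpha$. For odd $r$, and for some even $r$, they can be fixed at the cost of a bounded loss in the exponent. The reason is that the $\sigma_r$ are the slopes of the operator that sends $L_\alpha$ to $L_{\alpha+2}$.

We use Serre's theory \cite{Serre} of a completely continuous operator $A$ on the space of sequences tending to 0 in $\Q_5$. The series $\det(1-XA)=\sum_r(-X)^r\operatorname{tr}\bigwedge^rA$ is entire, and so is $\det(1-XA)\,(1-XA)^{-1}$. The zeros of the determinant are the reciprocals of the nonzero eigenvalues. Each generalized eigenspace has dimension equal to the order of the zero, and has a closed invariant complement.

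\begin{corollary}
The nonzero eigenvalues of $A_1A_0$, counted with multiplicity, have valuations $\sigma_1\le\sigma_2\le\cdots$.

Suppose that $\sigma_{r-1}<\sigma_r$, as is the case for all odd $r\ge3$. Then there are $\gamma_0,\dots,\gamma_{r-1}\in\Z_5$, independent of $\alpha$ and with $\gamma_{r-1}=1$, such that
\begin{align*}
v\left(\sum_{j=0}^{r-1}\gamma_jL_{\alpha+2j}\right)=\beta(\alpha,r)+O_r(1)=\frac{\sigma_r\alpha}2+O_r(1).
\end{align*}
\end{corollary}

\begin{proof}
The operator $A=A_1A_0$ is completely continuous, since the entries of $D_0^*$ tend to 0. By the rules of Section 4, the operator $5^{-\sigma_1-\cdots-\sigma_r}\bigwedge^rA$ sends integral $r$-vectors to pure ones. On the heads of pure vectors it acts by a nonzero scalar, or by a nonzero multiple of $B$. By \eqref{Bdef}, the trace of $B$ is $-1$. So $\operatorname{tr}\bigwedge^rA$ has valuation exactly $\sigma_1+\cdots+\sigma_r$, and the Newton polygon gives the first assertion.

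For the second, let $\sum_j\gamma_jX^j$ be the characteristic polynomial of $A$ on the subspace of slopes less than $\sigma_r$. Then $\sum_j\gamma_j\mathbf x_{2j+1}$ lies in the invariant complement of that subspace. There the powers of $5^{-\sigma_r}A$ are bounded. On the part of slope $\sigma_r$ this follows from the Cayley--Hamilton theorem, and on the rest from the convergence of $(1-XA)^{-1}$ at $X=5^{-\sigma_r}$. This gives the lower bound for odd $\alpha$, and applying $A_0$ gives it for even $\alpha$. The upper bound is part of Theorem \ref{main}.
\end{proof}

\section{Appendix}

We list the first values of the constants in Theorem \ref{main}. By Legendre's formula, $\sigma_r=2r+O(\log r)$.
\begin{align*}
\begin{array}{c|cccccccccc}
r&1&2&3&4&5&6&7&8&9&10\\\hline
a_r&1&1&2&3&5&5&7&8&9&9\\
b_r&1&1&4&4&5&5&6&6&11&11\\
\theta_r&0&0&1&1&1&1&1&1&3&3\\
\sigma_r&2&2&6&7&10&10&13&14&20&20
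\end{array}
\end{align*}

\end{document}
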